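# THE COMPLETE ISOSPECTRAL SETS OF KINK BEARING HAMILTONIANS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We find all smooth scalar field potentials in (1+1) dimensions whose kink has the same levels and transmission amplitude as a given kink. If the two vacua have different masses, the one-parameter family of Dey and Kumar is the whole set. If they have a common mass $m$, the set is parametrized by the factorizations of a known meromorphic function, and it is infinite dimensional unless the kink is reflectionless. Continuous deformations through analytic potentials have at most one parameter, or two if there is a mode of frequency $\sqrt3\,m/2$. A Dey–Kumar family never contains two entire potentials. Hence an entire potential with unequal masses, such as $\phi^6$, is determined among entire potentials by the spectrum of its kink.

&nbsp;

In a field theory with Lagrangian density ${\cal L}=\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)$, the small oscillations of a kink obey a Schrödinger equation $^1$, and $V$ can be recovered from its ground state $^2$. Using Mielnik's factorization $^3$, Kumar $^4$ and then Dey and Kumar $^5$ obtained from a given model a one-parameter set of models with the same oscillation spectrum. Other authors have reconstructed $V$ from prescribed spectral data, mostly reflectionless $^{6-9}$. The reconstructed potential often has branch points at the vacua $^9$, so that its meson couplings do not all exist. To our knowledge these works leave open which potentials without this defect share the spectrum of a given kink.

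In this article we answer that question for every smooth model with two massive vacua, and then decide when a member of the set of ref. 5 is an entire function. Some of the ideas come from the theory of Schrödinger operators. The continuation of Jost solutions for exponential tails goes back to Martin $^{10}$. Christiansen $^{11}$ used continuation between sheets for potentials that are constant on two half lines. Zworski and Korotyaev $^{12}$ described compactly supported potentials with equal resonances through the zeros of the reflection amplitude. What has to be found here is which scattering data belong to a regular field theory.

By a *model* we mean a $C^\infty$ function $V$ on a closed interval $[\phi_-,\phi_+]$, positive inside, with $V=V'=0$ and $V''=m_\pm^2>0$ at $\phi_\pm$. It is *analytic* if it is real analytic on the closed interval, and *entire* if it extends to an entire function. We identify $V(\phi)$ with $a^{-2}V(a\phi+b)$ for $a>0$. The kink solves $\phi_K'=\sqrt{2V(\phi_K)}$, and its stability equation is
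$$-f''+U(x)f=\lambda f,\qquad U=V''(\phi_K).\tag{1}$$
The ground state is $\psi=\phi_K'$, with $\lambda_0=0$. Conversely,
$$\phi_K=\int\psi\,dx,\qquad V(\phi_K)=\tfrac12\psi^2,\tag{2}$$
so a model is determined by $U$ up to translation.

Put $\kappa_\pm=\sqrt{m_\pm^2-\lambda}$. Let $f_\pm\sim e^{\mp\kappa_\pm x}$, as $x\to\pm\infty$, be the Jost solutions, and let
$$w=[f_+,f_-]=f_+f_-'-f_+'f_- .$$
The transmission amplitudes are $2\kappa_\pm/w$. The levels $\lambda_0<\lambda_1<\dots$ are the zeros of $w$ below the continuum, and they are simple. At $\lambda_j$ we have $f_-=b_jf_+$, where $b_j$ has the sign $(-1)^j$. The norming constants are
$$c_j^\pm=\Big(\int f_\pm^2dx\Big)^{-1}=-\frac{b_j^{\pm1}}{dw/d\lambda}.$$
Two models are *isospectral* if they have the same $m_\pm$ and, for a suitable relative position of their kinks, the same $w$. They then have the same levels and the same density of continuum states.

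We shall use the uniqueness theorem of inverse scattering: the transmission and reflection amplitudes, the levels and the $b_j$ determine $U$. It holds for both equal $^{13}$ and unequal $^{14}$ masses.

Let $\psi_j$ be an eigenfunction and $N_j=\int\psi_j^2dx$. For $C\notin[0,N_j]$ the standard transformation $^3$
$$\tilde U=U-2(\log u)'',\qquad u=\Big|C-\int_{-\infty}^x\psi_j^2\,dx\Big|\tag{3}$$
multiplies $b_j$ by $C/(C-N_j)$ and leaves all other scattering data unchanged. If we allow $C=\infty$, this factor takes every positive value. For $j=0$ the new ground state is $\psi/u$, and (2) gives the first set of ref. 5:
$$u(\phi)=\Big|C-\int_{\phi_-}^\phi\sqrt{2V}\,d\phi\Big|,\qquad h(\phi)=\int\frac{d\phi}{u},\qquad \tilde V(h(\phi))=\frac{V(\phi)}{u(\phi)^2}.\tag{4}$$
We call this set, including $V$, the *DK family* of $V$. Its members are models, and they are analytic if $V$ is.

We begin by expressing smoothness at a vacuum in terms of (1). Consider the right end, in units with $m_+=2$, and write $\kappa=\kappa_+$ and $z=e^{-2x}$. We say that $U$ is *regular* at this end if $U=4+zQ(z)$ with $Q$ smooth on $[0,\infty)$. We say that it is *analytic* at this end if $Q$ is real analytic on $[0,\infty)$. The left end is treated in the same way.

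**Lemma 1.** *If $U$ is regular at the right end, $f_+(x,\kappa)$ is meromorphic in the whole $\kappa$ plane, with the following properties.*

*(a) Its poles are at most simple and lie at $\kappa=-1,-2,\dots$. The residue at $-n$ is a multiple of $f_+(x,n)$.*

*(b) For fixed $x$, $e^{\kappa x}f_+$ and $e^{\kappa x}f_+'$ have asymptotic expansions in descending powers of $\kappa$, uniformly in vertical strips.*

*(c) Away from the poles, $f_+$ and $f_+'$ depend continuously on $Q\in C^\infty$, locally uniformly in $\kappa$.*

*(d) In the analytic case, $f_+$ and $f_+'$ are $O(e^{A|\kappa|})$ for fixed $x$ and some $A$, at distance at least $1/4$ from the negative integers.*

*Proof.* Write $f_+=e^{-\kappa x}+\int_x^\infty K(x,y)e^{-\kappa y}dy$ and put $K(x,y)=B(e^{-2x},e^{-x-y})$. Then
$$f_+=e^{-\kappa x}\Big(1+\int_0^1B(z,pz)\,p^{\kappa-1}dp\Big).\tag{5}$$
In these variables the usual integral equation $^{13}$ for $K$ becomes
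$$B(z,\zeta)=\frac14\int_0^\zeta Q+\frac14\int_\zeta^z dZ\int_0^1Q(\sigma Z)\,B(\sigma Z,\sigma\zeta)\,d\sigma.\tag{6}$$
On a triangle $0\le\zeta\le z\le z_0$ use the norm $\max_{|\alpha|\le k}\sup\Lambda^{-|\alpha|}e^{-\Lambda z}|\partial^\alpha B|$. A derivative that falls on a limit of the $Z$ integral spares one derivative of $B$. If none does, that integral supplies a factor $1/\Lambda$. The integral operator therefore has norm $O(1/\Lambda)$ for each $k$. Thus $B$ is smooth and depends continuously on $Q$, and iteration gives $B(z,0)=0$.

For $g(p)=B(z,pz)$, integration by parts gives
$$\int_0^1g\,p^{\kappa-1}dp=\sum_{n<N}\frac{(-1)^ng^{(n)}(1)}{(\kappa)_{n+1}}+\frac{(-1)^N}{(\kappa)_N}\int_0^1g^{(N)}p^{\kappa+N-1}dp,$$
where $(\kappa)_n=\kappa(\kappa+1)\cdots(\kappa+n-1)$. The right side is meromorphic for ${\rm Re}\,\kappa>-N$, and the formula can be differentiated in $x$. This gives the continuation, (b) and (c). The poles are simple, and there is none at $0$ because $g(0)=0$. The residue of $f_+$ at $-n$ is $e^{nx}g^{(n)}(0)/n!=O(e^{-nx})$. It solves (1) with $\kappa=n$, which proves (a).

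In the analytic case, (6) is also a contraction on bounded holomorphic functions in a small bidisc about the origin. For large $x$ the integral in (5) is then $\sum_{n\ge1}g_n/(\kappa+n)$ with $\sum|g_n|<\infty$, and likewise for its $x$ derivative. This gives (d) for large $x$, and (1) carries the bound to any $x$. ∎

**Lemma 2.** *A potential $U$ with ground state energy zero comes from a model if and only if it is regular at both ends. The model is analytic if and only if $U$ is analytic at both ends.*

*Proof.* For a model, $dx=d\phi/\sqrt{2V}$ differs from $d\phi/[2(\phi_+-\phi)]$ by a form that is smooth near $\phi_+$. So $z$ is a smooth coordinate at $\phi_+$, and $U=V''$ is smooth in $z$.

Conversely, $\psi$ is a multiple of $f_+(x,2)$. By (5), $\psi/z$ is smooth in $z$ and nonzero at $z=0$. Hence $\phi_+-\phi_K=\int_0^z\psi\,dz/(2z)$ is a smooth coordinate at $z=0$, and $V=\psi^2/2$ is smooth in it, with $V''=U$. Both arguments preserve analyticity. ∎

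In the first case the two masses are different, and the construction of ref. 5 is exhaustive.

**Theorem 1.** *If $m_+\ne m_-$, the models isospectral to $V$ are exactly the members of its DK family.*

*Proof.* By the lemmas, $f_\pm$ is meromorphic in $\kappa_\pm$, with poles only at negative integer multiples of $m_\pm/2$. So $w$ is meromorphic on the curve
$$\kappa_+^2-\kappa_-^2=m_+^2-m_-^2 .$$
This curve is connected, since $\kappa_++\kappa_-$ maps it bijectively onto the punctured plane. The values of $w$ on the physical sheet therefore determine it everywhere. In particular they determine the functions $w^\pm$ obtained by replacing $\kappa_\pm$ with $-\kappa_\pm$. Taking Wronskians gives
$$2\kappa_\pm f_\mp=w\,f_\pm(x,-\kappa_\pm)-w^\pm f_\pm(x,\kappa_\pm).\tag{7}$$
Hence the reflection amplitudes $-w^\pm/w$ are determined.

At a level $\lambda_j$ with $j\ge1$ we have $w=0$ and $0<\kappa_\pm<m_\pm$. If $f_\pm(x,-\kappa_\pm)$ is finite there, (7) gives
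$$b_j^{\pm1}=-w^\pm/(2\kappa_\pm).\tag{8}$$
It can be infinite only if $\kappa_\pm=m_\pm/2$, that is, if $\lambda_j=3m_\pm^2/4$. Since the masses differ, this cannot happen for both signs. Thus $w$ determines all the scattering data except $b_0$. The DK family realizes every $b_0>0$, and the uniqueness theorem completes the proof. ∎

In the second case the masses are equal, and we take $m_\pm=2$. The curve now splits into two lines, which carry two different functions:
$$w(\kappa)=[f_+(\kappa),f_-(\kappa)],\qquad r(\kappa)=[f_-(\kappa),f_+(-\kappa)].$$
The amplitudes are $T=2\kappa/w$ and $R_\pm=r(\pm\kappa)/w(\kappa)$, and the continuum corresponds to imaginary $\kappa$. From (7) and the definitions,
$$r(\kappa)r(-\kappa)=w(\kappa)w(-\kappa)+4\kappa^2,\qquad r(0)=-w(0).\tag{9}$$
Also $w=2\kappa+O(1)$ at infinity in ${\rm Re}\,\kappa\ge0$.

The levels are $\kappa_j=\sqrt{4-\lambda_j}\in(0,2]$. We call a level *free* if $\kappa_j$ is an integer. The free levels are the zero mode and, if it is present, a mode with $\lambda=3m^2/4$. For every other level, (8) reads
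$$r(\pm\kappa_j)=2\kappa_j\,b_j^{\pm1}.\tag{10}$$

Call a meromorphic function $\rho$, real on the real axis, *admissible* if:

(i) $\rho(\kappa)\rho(-\kappa)=w(\kappa)w(-\kappa)+4\kappa^2$ and $\rho(0)=-w(0)$;

(ii) its poles are simple and lie at nonzero integers different from all $\pm\kappa_j$;

(iii) $(-1)^j\rho(\kappa_j)>0$ at each level that is not free;

(iv) it decreases faster than any power of $|{\rm Im}\,\kappa|$, uniformly in each vertical strip.

**Theorem 2.** *Let $m_+=m_-=2$. The stability potentials $\tilde U$ of the models isospectral to $V$ correspond bijectively to the following data: an admissible function $\rho=\tilde r$, and an arbitrary number $\tilde b_j$ of sign $(-1)^j$ for each free level. If $V$ is analytic, the new model is analytic if and only if $\rho(\kappa)\sin\pi\kappa$ is of exponential type.*

Moving a kink by $a$ multiplies $\rho$ by $e^{2a\kappa}$ and $\tilde b_j$ by $e^{2a\kappa_j}$. The models themselves are the classes of data under this action.

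*Proof.* We first show that the function $r$ of any model is admissible. Conditions (i) and (iii) follow from (9) and (10). By Lemma 1(a), $r$ has at most simple poles, at the nonzero integers. Its residues at $\pm n$ are multiples of $w(n)$, which proves (ii).

By Lemma 1(b), for every $x$ there is an expansion $r\sim e^{2\kappa x}\sum_n d_n(x)\kappa^{-n}$ in vertical strips. Suppose $n$ is the least index for which some $d_n(x)\neq0$. Since $r$ does not depend on $x$, the difference $d_n(x)e^{2\kappa x}-d_n(x')e^{2\kappa x'}$ tends to zero as $\kappa\to i\infty$. This is impossible for $x'\ne x$. So all coefficients vanish, which proves (iv).

For an analytic model, Lemma 1(d) and the maximum principle show that $r\sin\pi\kappa$ is of exponential type. The correspondence is injective by (10) and the uniqueness theorem.

For surjectivity we use the Faddeev–Marchenko existence theorem $^{13}$ in the following form. Let $T$, $R_\pm$, $\kappa_j$ belong to a real potential that approaches its limit exponentially. Let $\tilde R_\pm$ be Schwartz functions on the imaginary axis such that
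$$\tilde R_\pm(-\kappa)=\overline{\tilde R_\pm(\kappa)},\qquad|\tilde R_\pm|=|R_\pm|,\qquad \tilde R_+(\kappa)T(-\kappa)=-\tilde R_-(-\kappa)T(\kappa),$$
with $\tilde R_\pm(0)=-1$ if $T(0)=0$. Then $T$, $\tilde R_\pm$, $\kappa_j$ and any $\tilde b_j$ of sign $(-1)^j$ are the scattering data of a real potential. This potential is $\tilde U=4-2\frac{d}{dx}K(x,x)$, where $K(x,\cdot)$ is the unique integrable solution of
$$K(x,y)+F(x+y)+\int_x^\infty K(x,s)F(s+y)\,ds=0,\qquad y\ge x.\tag{11}$$
Here $F(y)=G(e^{-y})$, with
$$G(\zeta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\tilde R_+\,\zeta^\kappa d\kappa+\sum_j\frac{2\kappa_j\tilde b_j}{w'(\kappa_j)}\,\zeta^{\kappa_j}.\tag{12}$$
There is a corresponding equation at the left end, with $\tilde R_-$ and $1/\tilde b_j$.

Given the data in Theorem 2, put $\tilde R_\pm=\rho(\pm\kappa)/w(\kappa)$. For the levels that are not free, put $\tilde b_j=\rho(\kappa_j)/2\kappa_j$. By (9), $w$ has no zero on the imaginary axis except possibly a simple one at $0$, and in that event $\rho(0)=0$. Conditions (i)–(iv) then give all the hypotheses above. It remains to show that $\tilde U$ is regular at both ends.

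Move the contour in (12) to ${\rm Re}\,\kappa=N+\frac12$, with $N\ge2$. The pole at a level that is not free cancels the corresponding term of the sum exactly. All other poles are simple and lie at positive integers, by (ii). Hence
$$G(\zeta)=\sum_{n=1}^NG_n\zeta^n+\frac1{2\pi i}\int_{{\rm Re}\,\kappa=N+1/2}\frac{\rho}{w}\,\zeta^\kappa d\kappa.\tag{13}$$
By (iv) the integral is $C^N$ on $[0,\infty)$. Since $N$ is arbitrary, $G=\zeta\gamma(\zeta)$ with $\gamma$ smooth on $[0,\infty)$.

Put $p=e^{x-y}$ and $\beta_z(p)=K(x,y)$. Equation (11) becomes
$$\beta_z(p)+zp\int_0^1\gamma(zpp')\,\beta_z(p')\,dp'=-zp\,\gamma(zp).\tag{14}$$
On $C[0,1]$, the left side is the identity plus a compact operator that depends smoothly on $z\ge0$. At $z=0$ it is the identity. For $z>0$, a solution of the homogeneous equation is $O(p)$, hence integrable in $y$, hence zero. So the operator is invertible, $\beta_z$ is smooth in $z$, and $\tilde U=4+4z\,\partial_z\beta_z(1)$ is regular at the right end.

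The same argument applies at the left end, because (i) gives $\rho(-\kappa_j)=2\kappa_j/\tilde b_j$ at the levels that are not free. The lowest level of $\tilde U$ is $\lambda_0=0$, so Lemma 2 supplies the model.

Finally, let $V$ be analytic and let $\rho\sin\pi\kappa$ be of exponential type. Then $U-4$ is holomorphic and decays exponentially in a strip $|{\rm Im}\,x|\le\delta$. Solve the Volterra equations for the Jost solutions along horizontal lines. For large imaginary $\kappa$, this shows that $f_-(x,\kappa)$ and $f_+(x,-\kappa)$ are $O(|e^{\kappa x}|)$, with an extra factor $|\kappa|$ for their derivatives. Evaluating $r$ at $x=\pm i\delta$ gives $r=O(e^{-\delta|\kappa|})$ on the imaginary axis.

By (i) the same bound holds for $\rho$, so (12) is analytic for $\zeta>0$. The Phragmén–Lindelöf principle in each quadrant gives
$$|\rho\sin\pi\kappa|\le{\rm const}\cdot e^{A|{\rm Re}\,\kappa|+(\pi-\delta)|{\rm Im}\,\kappa|}.$$
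The integral in (13) is therefore $O((e^A\zeta)^N)$, and $G$ equals its Taylor series near $0$. Thus $\gamma$ is analytic on $[0,\infty)$. Equation (14) then shows that $\tilde U$ is analytic at the right end, and likewise at the left end. ∎

We can now count the deformations.

**Theorem 3.** *Let $m_+=m_-=m$.*

*(a) The models with the same scattering matrix as $V$ form its DK family, unless $3m^2/4$ is a level. In that case they are obtained by applying (3) both to the zero mode and to this level.*

*(b) If $r\not\equiv0$, the models isospectral to $V$ contain families with arbitrarily many independent parameters.*

*(c) Along a path of isospectral analytic models, continuous in the $C^\infty$ topology, the scattering matrix is constant up to translation. Every such path therefore lies in one of the families in (a).*

*Proof.* Part (a) is the case $\rho=r$ of Theorem 2. For (b), take
$$\rho=r\exp\sum_{n=1}^M\tau_n\sinh n\kappa,\qquad\tau_n\in\mathbb R .$$
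The exponent is odd, real on the real axis and bounded in vertical strips, so $\rho$ is admissible. Different choices of the $\tau_n$ are not related by a translation.

For (c), denote the path by $V_\tau$, normalize the vacua to $0$ and $1$, and put $\phi_K(0)=\frac12$. We may assume $r\not\equiv0$. By Lemma 1(c) and the maximum principle, the entire function $s_\tau=r_\tau\sin\pi\kappa$ is continuous in $\tau$, locally uniformly in $\kappa$. By (i) its zeros lie in a fixed discrete set. Hurwitz's theorem then shows that their multiplicities are constant. Since $s_\tau$ is of exponential type, Hadamard's theorem gives $s_\tau/s_0=e^{\alpha+2a\kappa}$. Reality and (i) force $a$ to be real and $e^\alpha=\pm1$. Continuity selects the plus sign. ∎

Let us work out three examples.

If $r\equiv0$, then (10) allows only free levels. The spectrum is therefore that of the sine-Gordon model or of the $\phi^4$ model. One $b_j$ is absorbed by translation, so the isospectral set is the sine-Gordon model alone, or the DK family of $\phi^4$. This explains why the sine-Gordon model reproduced itself in ref. 5.

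The second parameter in (a) does occur for reflecting kinks. The Christ–Lee potential $^2$ $V=\frac12(1-\phi^2)^2(\phi^2+\frac12)$ has $m^2=6$. It has the known mode $\sqrt{1-\phi_K^2}\,(\phi_K^2-\frac14)$ with $\lambda=\frac92=\frac34m^2$, as substitution confirms. This mode has two nodes, so there is a lower excited level, and (10) gives $r\not\equiv0$. The model thus lies in a two-parameter family of distinct analytic models with one scattering matrix.

An analytic isospectral set can have uncountably many components. Take $U=4-10\,{\rm sech}^23x$, whose only bound state is $\psi={\rm sech}^{2/3}3x$. By Lemma 2 it defines an analytic model. The Pöschl–Teller formula $^{15}$ and the evenness of $U$ give $r=\pm\sqrt3\,\kappa/\sin(\pi\kappa/3)$. For any subset $S$ of $\{4,4^2,4^3,\dots\}$ put
$$\rho=r\prod_{n\in S}\frac{n+\kappa}{n-\kappa}.$$
The product is bounded in vertical strips away from its poles, so $\rho$ is admissible. Also $\rho\sin\pi\kappa$ is an entire quotient of functions of exponential type, and so is of exponential type. Each $S$ therefore gives an analytic model isospectral to the original one. By Theorem 3(c), no path of such models joins two different subsets.

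Most potentials used in practice are polynomials or trigonometric polynomials. We now show that the deformation (4) always leaves this class, apart from the trivial sine-Gordon case.

**Theorem 4.** *A DK family contains at most one entire model.*

*Proof.* Any two members of a family are related by (4). Suppose that $V$ and $\tilde V$ are entire and that $C$ is finite. We show that one of them is the sine-Gordon model, whose family has only one member.

Put $\tilde u(h)=1/u(\phi)$. Then
$$u'^2=2V,\qquad \tilde u'^2=2\tilde V,\qquad \frac{dh}{d\phi}=\frac1u,\qquad\frac{d\phi}{dh}=\frac1{\tilde u},$$
so the two models enter symmetrically. The functions $u$ and $h$ can be continued along any complex path that avoids the zeros of $V$ and of $u$. Since $\tilde V$ is entire, the identity
$$2\tilde V(h)=(u'/u)^2=2V/u^2\tag{15}$$
holds along all such paths. We shall use repeatedly that $\tilde V$ has two real double zeros.

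Suppose first that $V$ has a complex zero $\phi_0$ of odd order $n-2$, where $n\geq3$. With $t=\sqrt{\phi-\phi_0}$ we have $u=u_0+t^nE(t^2)$, where $E$ is holomorphic and $E(0)\ne0$.

If $u_0\ne0$, put $\epsilon=E(0)/u_0$. The even and odd parts of $u_0(h-h_0)$ begin with $t^2$ and $-2\epsilon t^{n+2}/(n+2)$ respectively. By (15), $\tilde V$ vanishes to order $n-2$ at $h_0$. Now compare the ratio of the odd part to the even part on the two sides of (15). To leading order it is
$$-2\epsilon\,\frac{n-2}{n+2}\,t^n\quad\text{on the left},\qquad-2\epsilon\,t^n\quad\text{on the right}.$$
This is a contradiction, so $u_0=0$.

Then $d\phi/u=2t^{1-n}dt/E(t^2)$ has no residue. So $h$ has a pole of order $n-2$ in $t$ and takes all large values, while $(u'/u)^2=O(t^{-4})$. Hence $\tilde V=O(|h|^4)$. It must be a quartic with two double zeros, and $\tilde u$ is a cubic polynomial.

If instead all zeros of $V$ have even order, $u$ is entire. We have shown that $u$ is entire unless $\tilde u$ is cubic. By symmetry, $\tilde u$ is entire unless $u$ is cubic. If both were entire and without zeros, $h$ and its inverse would be entire. Then $h$ would be affine and $u$ constant, which is false. Exchanging the models if necessary, we may therefore assume that $u$ is entire and has a zero.

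At a zero $\phi_0$ of $u$ of order $k\ge2$, we have $h\sim{\rm const}\cdot(\phi-\phi_0)^{1-k}$ in every sector of bounded opening. So $h$ takes all large values there, and (15) gives $\tilde V=O(|h|^{2/(k-1)})$. Then $\tilde V$ has degree at most two, which is impossible. All zeros of $u$ are thus simple.

Let $\mu$ be the value of $u'$ at one of them. Then $\eta=e^{\mu h}$ is a local coordinate that vanishes there, and $1/u$ has a simple pole in $\eta$. The function $u'/u=-\mu\eta\,d(1/u)/d\eta$ has a simple pole and no constant term. By (15), $\tilde V$ has period $2\pi i/\mu$, and
$$\tilde V(h)=a_{-2}e^{-2\mu h}+\sum_{n\ge0}a_ne^{n\mu h},\qquad a_{-2}\ne0.\tag{16}$$
A nonconstant entire function has a cyclic group of periods. So the slopes $\mu$ at all the zeros of $u$ lie on one line through the origin. Two slopes on the same ray are equal, as the growth of (16) shows.

Suppose that slopes $\mu$ and $\mu'$ occur on opposite rays. Comparing the two expansions (16) gives
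$$\tilde V=a\,e^{-2\mu h}+a_0+a'e^{-2\mu'h},\qquad aa'\neq0 .$$
As $\tilde V$ is real for real $h$, either $\mu$ and $\mu'$ are real, or $\mu'=\bar\mu=-\mu$. In the first event $\tilde V'$ has at most one real zero, which is impossible. In the second, $\tilde V$ is the sine-Gordon potential, as required.

It remains to exclude the possibility that all slopes equal $\mu$. The reciprocal slopes at the zeros of a cubic sum to zero, so $u$ is not cubic and $\tilde u$ is entire. All residues of $\mu/u$ equal $1$, so $\eta=e^{\mu h}$ is an entire function of $\phi$. The function $\tilde u$ is periodic and has a simple pole at $\eta=0$. Hence $P(\eta)=\mu\eta\,\tilde u$ is entire in $\eta$, and
$$d\eta/d\phi=P(\eta).$$

By a theorem of Rellich $^{16}$, such an equation has a nonconstant entire solution only if $P$ has degree at most one. For completeness we give the argument. The solution omits the zeros of $P$, so by Picard's theorem there is at most one. If there is none, $\int d\eta/P$ is an entire inverse of $\eta$, so $\eta$ is affine and $P$ is constant. If there is one, at $\eta_0$, the same reasoning applies to $\log(\eta-\eta_0)$ and shows that $P$ is linear.

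Consequently $\tilde u=A_1+A_2e^{-\mu h}$ with $A_2\ne0$. Then $\tilde V=\tilde u'^2/2$ has no zeros, a contradiction. ∎

Theorems 1 and 4 together show that *two isospectral entire models with $m_+\ne m_-$ are identical*. For instance, the potential $\frac12\phi^2(1-\phi^2)^2$ on $[0,1]$ has a one-parameter set of smooth isospectral partners, and it is the only entire member of that set. For equal masses, Theorems 3(a) and 4 show that *the scattering matrix determines an entire model among entire models*, provided that $3m^2/4$ is not a level or that the kink is reflectionless.

We add two remarks. (1) The second set of ref. 5 is $V(\phi)/u(\phi)^2$, taken as a function of the original field. Its masses are $m_\pm/u(\phi_\pm)$, and $u(\phi_+)\neq u(\phi_-)$. It is therefore not isospectral to its parent, and does not conflict with our classification. (2) For an even potential with a centred kink, $r$ is even and $b_j=(-1)^j$. By (i), an isospectral set contains at most two even models, with $\rho=\pm r$. It contains at most one if $w(0)\ne0$ or if some level is not free.

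To conclude, we have described the full isospectral set of every smooth kink model with massive vacua. The deformation of Dey and Kumar is the only one when the masses differ. When they agree, it is the only continuous analytic one, apart from a second deformation tied to the frequency $\sqrt3\,m/2$. Two questions about entire potentials with equal masses remain open. We do not know whether the transmission amplitude alone determines them up to mirror image. Nor do we know whether the scattering matrix determines them when the kink is reflecting and has a level at $3m^2/4$.

&nbsp;
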